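\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\syn}{{\rm syn}}
\newcommand{\st}{{\rm st}}
\newcommand{\cris}{{\rm cris}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\CH}{{\rm CH}}
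\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\coker}{{\rm Coker}}
\newcommand{\Cor}{{\rm Cor}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ov}{\overline}

\begin{document}
\title[The rank of unramified cohomology]{The rank of the third unramified cohomology of surfaces over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We compute the rank of the Tate module of $H^3_{\nr}(X,\Q_\ell/\Z_\ell(2))$ for every smooth projective surface $X$ over a local field. The prime $\ell$ may be any prime other than the residue characteristic $p$, and may equal $p$ when the field is $p$-adic. The rank is the sum of the split toric rank of the Albanese variety, the defect of the Tate conjecture on the closed fiber of a model, and the dimension of a Bloch--Kato exponential group. This replaces the vanishing theorem of Krishna--Rathore by a necessary and sufficient criterion. We also treat strictly local fields, and we disprove a conjecture of Krishna--Rathore on the Brauer--Manin pairing for open surfaces.
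\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

\subsection{Objective of the paper}
The third unramified cohomology of a surface measures the difference between its motivic and \'etale cohomology in weight two. Over a local field, it therefore controls the cycle class map for zero-cycles on the surface and on its open subsets. Building on work of Saito--Sato \cite{SS1} and Esnault--Wittenberg \cite{EW}, Krishna--Rathore \cite{KR} recently gave sufficient conditions for its $\ell$-adic Tate module to vanish, for $\ell$ different from the residue characteristic.

Our objective is to compute this Tate module with no condition on the surface, and to include the residue characteristic in the case of a $p$-adic field.

\subsection{The rank of unramified cohomology}
Let $R$ be an excellent henselian discrete valuation ring with quotient field $k$. We assume that its residue field $\F$ is finite or separably closed, and write $p$ for the exponential characteristic of $\F$. Let $X$ be a smooth, projective, geometrically connected surface over $k$ with function field $K$. For a prime $\ell\in k^\times$, we let $H^3_{\nr}(X,\Z/\ell^n)\subset H^3(K,\mu_{\ell^n}^{\otimes2})$ be the subgroup of classes with no residue along any curve of $X$, and we set
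\[
H^3_{\nr}(X,\Z_\ell)={\varprojlim}_n H^3_{\nr}(X,\Z/\ell^n).
\]
By the Merkurjev--Suslin theorem, this is the Tate module of $H^3_{\nr}(X,\Q_\ell/\Z_\ell(2))$. In particular, it is torsion-free.

A \emph{model} of $X$ is a regular, projective, flat $R$-scheme $\sX$ with generic fiber $X$ whose reduced closed fiber $Y=\bigcup_iY_i$ has simple normal crossings. It is \emph{semistable} if its closed fiber is reduced. When $\F$ is finite, models exist by resolution of singularities and principalization \cite{CP,CJS}, combined with Chow's lemma.

Suppose that $\F$ is finite and $\ell\ne p$. The main theorem of Krishna--Rathore \cite[Thm.~1.1]{KR} says that $H^3_{\nr}(X,\Z_\ell)=0$ if $\Alb_X$ has potentially good reduction and the $Y_i$ satisfy the Tate conjecture. For $\ell=2$, it needs in general the Tate conjecture over $\F(\sqrt{-1})$. They leave open how far the hypothesis on $Y$ can be relaxed.

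For finite $\F$, we introduce three integers.
\begin{enumerate}
\item $r(X)$ is the dimension of the maximal split torus in the closed fiber of the N\'eron model of $\Alb_X$.
\item $\tau_\ell(X)=\sum_i\rk T_\ell\Br(Y_i)$. It is the same for all regular proper models with smooth components (Lemma~\ref{lem:val}). It vanishes if and only if every $Y_i$ satisfies the Tate conjecture for divisors. This holds for $\ell=p$ too \cite{Mi1}.
\item $e_\ell(X)=0$ if $\ell\neq p$. If $k$ is a finite extension of $\Q_p$, then $e_p(X)$ is the dimension of the image $H^1_e(k,V)$ of the Bloch--Kato exponential of $V=H^2(\ov X,\Q_p(1))$.
\end{enumerate}
Writing $p_g=\dim_kH^2(X,\sO_X)$, we have by \cite[Cor.~3.8.4]{BK}
\begin{equation}\label{eqn:ep}
e_p(X)=[k:\Q_p]\,p_g-\dim_{\Q_p}D_{\cris}(V)^{\varphi=1}+\dim_{\Q_p}V^{G_k}.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:Main}
Assume that $\F$ is finite. Let $\ell\ne p$, or let $\ell=p$ and $k$ be a finite extension of $\Q_p$. Then $H^3_{\nr}(X,\Z_\ell)$ is a free $\Z_\ell$-module of finite rank, and
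\[
\rk H^3_{\nr}(X,\Z_\ell)=r(X)+\tau_\ell(X)+e_\ell(X).
\]
\end{thm}

No assumption is made on the reduction of $X$. The formula extends to surfaces the theorem of Saito \cite{Sa} that the corresponding group for a curve has rank equal to the split toric rank of its Jacobian. For surfaces and $\ell=p$, the closest earlier results known to us are those of Saito--Sato on the $p$-adic regulator \cite{SS3} and on the surjectivity of the $p$-adic cycle class map \cite{SS2}.

\begin{cor}\label{cor:Vanish}
Keep the assumptions of Theorem~\ref{thm:Main}.
\begin{enumerate}
\item For $\ell\neq p$, we have $H^3_{\nr}(X,\Z_\ell)=0$ if and only if $r(X)=0$ and every $Y_i$ satisfies the Tate conjecture.
\item We have $H^3_{\nr}(X,\Z_p)=0$ if and only if these two conditions hold and $e_p(X)=0$. The last condition holds if $p_g=0$, and fails if $[k:\Q_p]\,p_g>b_2(X)$.
\end{enumerate}
\end{cor}

Thus the Tate conjecture for the $Y_i$ is necessary, and the extra hypothesis at $\ell=2$ is not. The hypothesis on $\Alb_X$ can be weakened: for instance, an elliptic curve with nonsplit multiplicative reduction has split toric rank zero.

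We do not prove the Tate conjecture, so $\tau_\ell(X)$ stays in the formula. The next statement shows that this cannot be avoided.

\begin{cor}\label{cor:Tate}
Assume that $\F$ is finite and fix $\ell\neq p$. The Tate conjecture for divisors holds for all smooth projective surfaces over $\F$ if and only if $H^3_{\nr}(X,\Z_\ell)=0$ for all smooth surfaces $X\subset\P^3_k$.
\end{cor}

\subsection{Finite coefficients and strictly local fields}
We deduce Theorem~\ref{thm:Main} from a description of the groups with finite coefficients. It applies to a model $\sX$ in the following two cases.
\begin{enumerate}
\item[(A)] $\ell\neq p$.
\item[(B)] $\ell=p$, $k$ is a finite extension of $\Q_p$, and $\sX$ is semistable.
\end{enumerate}
We let $s=3$ if $\F$ is finite and $s=2$ if $\F$ is separably closed. For an $R$-scheme $Z$, we write $H^s(Z,\Z/\ell^n(1))$ for the flat cohomology of $\mu_{\ell^n}$. We let $H^s(Z,\Z/\ell^n(1))_0$ be the subgroup of classes that vanish on every normal projective $\F$-curve mapping to $Z$. The subscript has the same meaning with $\Q_\ell(1)$-coefficients.

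\begin{thm}\label{thm:Dual}
In cases {\rm (A)} and {\rm (B)}, the group $H^3_{\nr}(X,\Z/\ell^n)$ is finite and is canonically dual to $H^s(\sX,\Z/\ell^n(1))_0$ for every $n\ge1$.
\end{thm}

Case (A) is a close relative of the criteria of Esnault--Wittenberg \cite[Thms.~2.1, 2.2]{EW} for the injectivity of the cycle class map, and it rests on the same results of \cite{SS1}. Most of our work concerns case (B).

\begin{thm}\label{thm:Strict}
Assume that $\F$ is separably closed, $\ell\neq p$, and $X$ has a model. Then $H^3_{\nr}(X,\Z_\ell)$ is free of rank
\[
\sum_i\rk T_\ell\Br(Y_i)+\dim\Ker\Big(H^2(Y,\Q_\ell)\to\bigoplus_iH^2(Y_i,\Q_\ell)\Big).
\]
This number is at most $\dim(V_\ell\Br(\ov X))^{G_k}$.
\end{thm}

In \cite[Thm.~1.2]{KR}, the vanishing is proved when $V_\ell\Br(\ov X)=0$.

\subsection{Brauer--Manin pairing for open surfaces}
Let $k$ be a $p$-adic field, let $D\subset X$ be a smooth curve, and let $U=X\setminus D$. Krishna--Rathore consider a class group $C_0(U)$ and a pairing $C_0(U)\times\Br(U)\to\Q/\Z$, whose right kernel we denote by $\Br(U)^\perp$. Let $H^1(D)^\perp\subset H^1(D,\Q/\Z)$ consist of the characters killed both by the dual of the reciprocity map of $D$ and by the Gysin map to $H^3(X,\Q/\Z(1))$. Their conjecture \cite[Conj.~1.16]{KR} predicts that the residue map $\Br(U)^\perp\to H^1(D)^\perp$ is surjective on prime-to-$p$ torsion. They prove it under the hypotheses of their vanishing theorem.

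\begin{thm}\label{thm:BM}
Let $k$ be a finite extension of $\Q_p$, let $\ell\ne p$, and let $D$ be a smooth ample curve on $X$. Assume that the $Y_i$ satisfy the Tate conjecture.
\begin{enumerate}
\item The cycle class map $\cyc_U\colon C_0(U)^{(\ell)}\to H^4_c(U,\Z_\ell(2))$ is injective.
\item If the cycle class map $\CH_0(X)^{(\ell)}\to H^4(X,\Z_\ell(2))$ is not injective, then $\Br(U)^\perp\{\ell\}\to H^1(D)^\perp\{\ell\}$ is not surjective.
\end{enumerate}
In particular, \cite[Conj.~1.16]{KR} is false for $k=\Q_3$ and $\ell=2$.
\end{thm}

\subsection{Overview of proofs}
Theorem~\ref{thm:Dual} follows from duality on $\sX$ once we know that no nonzero class in degree three is unramified on all of $\sX$. For $\ell\neq p$, this is a theorem of Saito--Sato. Their argument is not available for $\ell=p$, where the question is tied to a conjecture of Kerz--Esnault--Wittenberg \cite[\S~10]{KEW} (see also \cite{Lu}).

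We prove the required vanishing by fibering $\sX$ over $\P^1_R$ and patching twice. The model for this step is the local-global principle of Harbater--Hartmann--Krashen \cite{HHK} for curves, which combines patching with weak approximation for symbols. For a surface, weak approximation is needed for the function field of a curve with respect to a valuation of its field of constants. We obtain it in \S~\ref{sec:Approx} by a rigidity argument in the style of Suslin \cite{Su}. The patching is done in \S~\ref{sec:Patch}, and Theorem~\ref{thm:Dual} is proved in \S~\ref{sec:Dual}.

Theorem~\ref{thm:Dual} moves the problem to weight one. In \S~\ref{sec:Fiber}, we compute the contribution of the closed fiber, using the Hodge index theorem as Rapoport--Zink \cite{RZ} did for the monodromy of surfaces. This settles the case $\ell\ne p$. In \S~\ref{sec:p}, we identify the remaining contribution for $\ell=p$ by syntomic cohomology, and we remove the semistability assumption by alterations. The corollaries and Theorem~\ref{thm:BM} are proved in \S~\ref{sec:Rest}.

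\subsection{Notation}
Cohomology is \'etale unless stated otherwise. We let $\pi$ be a uniformizer of $R$ and $\ov X$ the base change of $X$ to a separable closure of $k$. For an abelian group $M$, we write $M^{(\ell)}=\varprojlim_n M/\ell^n$ and $V_\ell M=T_\ell M\otimes\Q$. Cohomology with $\Q_\ell$-coefficients is the inverse limit of cohomology with $\Z/\ell^n$-coefficients, tensored with $\Q$.

We write $\Lambda=\Z/\ell^n$. On any scheme, $\Lambda(1)=\G_m\otimes^{\bf L}\Lambda[-1]$. If $\ell$ is invertible, then $\Lambda(j)=\mu_{\ell^n}^{\otimes j}$. For $\ell=p$, the complex $\Lambda(j)$ is $W_n\Omega^j_{\log}[-j]$ on a smooth $\F$-scheme, and it is Sato's $p$-adic \'etale Tate twist \cite{Sato} on a semistable model. These conventions agree for $j=1$.

\section{Approximation for $K_2$}\label{sec:Approx}
This section contains the two approximation results needed for patching. In \S\S~\ref{sec:Approx} and \ref{sec:Patch}, we fix $N\ge1$. For a finite product $F$ of fields of characteristic zero, we write $H^q(F)=H^q(F,\mu_N^{\otimes2})$. By the Merkurjev--Suslin theorem, $H^2(F)=K_2(F)/N$ is generated by symbols $(a,b)$.

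In a henselian discretely valued field of characteristic zero, the $N$-th powers are open. Hence, if $F_1,\dots,F_m$ are the henselizations of a field $F$ at distinct discrete valuations, weak approximation shows that
\begin{equation}\label{eqn:WA}
H^2(F)\to\textstyle\bigoplus_jH^2(F_j)\quad\text{is surjective.}
\end{equation}

\subsection{Function fields of curves}
Let $C$ be a smooth projective curve over a field $E$ of characteristic zero. For an extension $E'/E$, we let $E'(C)$ be the ring of rational functions on $C_{E'}$. We call an element of $H^2(E'(C))$ \emph{decomposable} if it is a sum of elements $\Cor_{M/E'}(a,h)$, where $M/E'$ is finite, $a\in M^\times$ and $h\in M(C)^\times$.

\begin{lem}\label{lem:Rigid}
Assume that $E$ is henselian for a discrete valuation, and let $f,g\in E(C)^\times$. Then $(f,1-tg)$ is decomposable for all $t\in E$ close enough to $0$.
\end{lem}

\begin{proof}
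We may assume that $C$ is connected. We first regard $t$ as a variable. Let $O$ be the henselization of $E[t]_{(t)}$ and let $F$ be its quotient field. Let $\Omega$ be the henselization of $F(C)$ at the generic point of the closed fiber of $C_O$. Its residue field is $E(C)$. The class $\gamma=(f,1-tg)\in H^2(F(C))$ vanishes over $\Omega$, because $1-tg$ is an $N$-th power there. We claim that $\gamma$ is decomposable.

Call a closed point of $C_F$ constant if it lies over a closed point of $C$. Let $P$ be a nonconstant closed point with residue field $M$, and let $c\in M^\times$ represent the residue of $\gamma$ at $P$. The valuation ring $O_M$ contains its residue field $\kappa$ as an $E$-subalgebra. Hence $P\in C(O_M)$ and its reduction $P_0\in C(\kappa)$ give two sections of $C_{O_M}$ that agree on the closed fiber. By proper base change and the Kummer sequence, $\sO(P-P_0)$ is an $N$-th power in $\Pic(C_{O_M})$.

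It follows that there is a rational function $h$ on $C_{O_M}$ whose divisor is congruent to $P-P_0$ modulo $N$ and which is a unit at the generic points of the closed fiber. The divisor of its reduction $\bar h\in\kappa(C)^\times$ is divisible by $N$. After replacing $h$ by $h/\bar h$, we may assume that $\bar h=1$. Then $\Cor_{M/F}(c,h)$ vanishes over $\Omega$, has residue $c^{\pm1}$ at $P$, and is unramified at all other nonconstant points.

Subtracting finitely many such classes from $\gamma$, we get a class $\gamma'$ that vanishes over $\Omega$ and is ramified only at constant points. It comes from $H^2(C'_F,\mu_N^{\otimes2})$ for some dense open $C'\subset C$. By smooth base change, $C'_O$ and $C'$ have the same cohomology. The localization sequence for $C'_F\subset C'_O$ therefore gives
\[
H^2(C'_F,\mu_N^{\otimes2})=H^2(C',\mu_N^{\otimes2})\oplus(t)\cup H^1(C',\mu_N).
\]
Write $\gamma'=\gamma_0+(t)\cup\gamma_1$ accordingly. Taking the residue and the specialization over $\Omega$, we see that $\gamma_1$ and $\gamma_0$ vanish over $E(C)$. Thus $\gamma'=0$, which proves the claim.

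The resulting identity $\gamma=\sum_a\Cor_{M_a/F}(c_a,h_a)$ is defined over the function field of a curve $T$ that is \'etale over $\Spec E[t]$ and has an $E$-point above $t=0$. We spread it out. There are a dense open $T'\subset T$, finite \'etale covers of $T'$ with generic fibers the $M_a$, and a fiberwise dense open subset of $C\times T'$ over which all the functions involved are units and the identity holds. Pulling back along $z\in T'(E)$, we find that $(f,1-t(z)g)$ is decomposable. Since $E$ is henselian, $t(T'(E))$ contains a punctured neighborhood of $0$. The case $t=0$ is trivial.
\end{proof}

\begin{prop}\label{prop:Approx}
Let $E^h$ be the henselization of $E$ at a discrete valuation. Then $H^2(E(C))\to H^2(E^h(C))$ is surjective.
\end{prop}

\begin{proof}
Let $w_0,\dots,w_m$ be distinct discrete valuations of $E$, with henselizations $E_j$. Let $I$ be the image of $H^2(E(C))$ in $\bigoplus_jH^2(E_j(C))$.

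We first show that $I$ contains every tuple of decomposable classes. Consider $\Cor_{M/E_j}(a,h)$. Choose a finite subextension $E'/E$ of $M$ such that $h\in E'(C)$ and $E'E_j=M$. Then $M$ is the henselization of $E'$ at a place $w'$ above $w_j$. Choose $a'\in E'^\times$ close to $a$ at $w'$, and close to $1$ at all other places above $w_0,\dots,w_m$. The class $\Cor_{E'/E}(a',h)$ maps to $\Cor_{M/E_j}(a,h)$ at $w_j$ and to zero at the other valuations.

We next show that $(\beta,0,\dots,0)\in I$ for every $\beta\in H^2(E(C))$. We may assume that $\beta=(f,g)$. Choose $t\in E^\times$ very small at $w_0$ and very large at $w_1,\dots,w_m$. We have
\[
(f,g-t)=(f,g)+(f,1-tg^{-1})=(f,-t)+(f,1-t^{-1}g).
\]
By Lemma~\ref{lem:Rigid}, the image of $(f,g-t)$ differs from $(\beta,0,\dots,0)$ by a tuple of decomposable classes. The assertion follows.

Finally, a class in $H^2(E^h(C))$ comes from some $\beta\in H^2(E'(C))$ with $E'\subset E^h$ finite over $E$. The algebra $E'\otimes_EE^h$ is a product of henselizations of $E'$, one of which is $E^h$. By the previous paragraph applied to $E'$, there is a class in $H^2(E'(C))$ that equals $\beta$ on this factor and vanishes on the others. Its corestriction to $E(C)$ is the required lift.
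\end{proof}

\subsection{Semilocal rings of dimension two}

\begin{lem}\label{lem:Semilocal}
Assume that ${\rm char}(k)=0$. Let $B$ be an excellent regular semilocal domain, flat over $R$, whose maximal ideals have height two, contain $\pi$, and have infinite residue fields. Let $B'$ be its henselization along $\pi$. Let $L$ and $L'$ be the total rings of fractions of $B$ and $B'$. Then $H^2(L)\to H^2(L')$ is surjective.
\end{lem}

\begin{proof}
We use the well-known exactness of
\begin{equation}\label{eqn:Gersten}
K_2(B)\to K_2(L)\xrightarrow{\partial}\bigoplus_{{\rm ht}\,\fq=1}\kappa(\fq)^\times\xrightarrow{\rm div}\bigoplus_{\fm}\Z,
\end{equation}
and of the same sequence for $B'$. Let us recall how it follows from Quillen's coniveau spectral sequence. The homology at the third term is a subquotient of $\Ker(K_1(B)\to K_1(L))=0$. The homology at the second term injects into the cokernel of $\bigoplus_\fq K_2(\kappa(\fq))\to\bigoplus_\fm\kappa(\fm)^\times$. This cokernel vanishes, since for each $\fm$ there is a $\fq$ such that $B/\fq$ is a discrete valuation ring with residue field $\kappa(\fm)$.

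Let $\beta'\in K_2(L')$ have tame symbols $(u_{\fq'})$. We choose elements $u_\fq\in\kappa(\fq)^\times$ as follows. If $\pi\in\fq$, there is one prime $\fq'$ above $\fq$, it has the same residue field, and we put $u_\fq=u_{\fq'}$ and $v_{\fq'}=1$. If $\pi\notin\fq$, the fields $\kappa(\fq')$ with $\fq'$ above $\fq$ are the henselizations of $\kappa(\fq)$ at the closed points of the normalization of $B/\fq$. They have characteristic zero. So we can choose $u_\fq$ such that $u_{\fq'}=u_\fq v_{\fq'}^N$ for all these $\fq'$, where $v_{\fq'}$ has valuation zero. For almost all $\fq$ we can take all these elements to be $1$.

Both families $(u_\fq)$ and $(v_{\fq'})$ have trivial divisor. By \eqref{eqn:Gersten}, they are the tame symbols of some $\beta\in K_2(L)$ and $\gamma\in K_2(L')$, and $\beta'-\beta-N\gamma$ comes from $K_2(B')$. This last group is generated by symbols of units \cite{vdK}. Since $1+\pi^aB'$ consists of $N$-th powers for large $a$, the map $B^\times\to B'^\times/N$ is surjective. The lemma follows.
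\end{proof}

\section{Patching on the model}\label{sec:Patch}
In this section, we assume that ${\rm char}(k)=0$ and that $\sX$ is a model of $X$. For a point $y$ of the closed fiber of a normal $R$-scheme with function field $K$, we let $A_y$ be the henselized local ring at $y$ and $K_y$ its quotient field. Our goal is the following auxiliary statement.

\begin{prop}\label{prop:Patch}
If $\alpha\in H^3(K)$ vanishes in $H^3(K_y)$ for every point $y\in Y$, then $\alpha=0$.
\end{prop}

\begin{proof}
Choose a finite surjective $R$-morphism $\sX\to\P^2_R$. Let $\sX'$ be the normalization in $K$ of the blow-up of $\P^2_R$ along a section, and let $Y'$ be its reduced closed fiber. We get morphisms $\sX'\to\sX$ and $\phi\colon\sX'\to\P^1_R$. The fibers of $\phi$ are curves, and their generic points lie outside the exceptional divisor. So $\sX'$ is regular at these points. The class $\alpha$ also vanishes in $H^3(K_y)$ for all $y\in Y'$.

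Let $\sF$ be the derived direct image of $\mu_N^{\otimes2}$ under $\Spec K\to\sX'$. We use the same letter for its pull-backs. By proper base change, $H^3(K)=H^3(Y',\sF)$. If $Z\subset Y'$ is closed and $y\in Z$, then $H^q(\sO^h_{Z,y},\sF)=H^q(K_y)$.

\emph{Step 1: $\alpha$ is supported at finitely many closed points of $Y'$.}
Since $\alpha$ vanishes at the generic points of $Y'$, it lifts to $H^3_W(Y',\sF)$ for some curve $W\subset Y'$. For a generic point $x$ of $W$, we have an exact sequence
\[
H^2(K_x)\to\bigoplus_{w}H^2((K_x)^h_w)\to H^3_x(Y',\sF)\to H^3(K_x),
\]
where $w$ runs through the height one primes of $A_x$ containing $\pi$. The first map is surjective by \eqref{eqn:WA}, so the last is injective. Hence the lift of $\alpha$ vanishes at every such $x$. Therefore $\alpha$ is the image of a finite family of classes $\alpha_y\in H^3_y(Y',\sF)$, with $y$ closed. Each $\alpha_y$ maps to zero in $H^3(K_y)$.

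\emph{Step 2: $\alpha$ vanishes on the fiber $Z=\phi^{-1}(b)$ for every $b\in\P^1_\F$.}
For the generic point $b$, this follows from Step 1. Let $b$ be closed and let $y\in Z$ be a closed point. It suffices to show that $\alpha_y$ dies in $H^3_y(Z,\sF)$. Let $Y^o$ and $Z^o$ be the punctured spectra of $\sO^h_{Y',y}$ and $\sO^h_{Z,y}$. The localization sequence shows that $\alpha_y$ is the boundary of some $\beta\in H^2(Y^o,\sF)$. We must show that $\beta|_{Z^o}$ comes from $H^2(K_y)$.

The points of $Z^o$ are finitely many height two primes $\fp_j$ of $A_y$, lying over generic points of $Z$. Let $B$ be the semilocalization of $A_y$ at the $\fp_j$. It satisfies the hypotheses of Lemma~\ref{lem:Semilocal}, and its quotient field is $L=K_y$. Up to nilpotents, the map $Z^o\to Y^o$ factors through $\Spec B/\pi$. By Gabber's affine base change theorem \cite{Ga},
\[
H^2(B/\pi,\sF)=H^2(B',\sF)=H^2(L').
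\]
Lemma~\ref{lem:Semilocal} says that $H^2(K_y)$ surjects onto this group. This completes Step 2.

\emph{Step 3: conclusion.}
Let $F=k(\P^1)$ and write $K=F(C)$ for a smooth projective curve $C$ over $F$. For $b\in\P^1_\F$, let $F_b$ be the quotient field of $\sO^h_{\P^1_R,b}$. By proper base change, $H^3(\phi^{-1}(b),\sF)=H^3(F_b(C))$. Hence $\alpha$ vanishes in $H^3(F_b(C))$ for all $b$.

We now view $\alpha$ in $H^3(\P^1_\F,R\phi_*\sF)$. It vanishes at the generic point, so it is the image of finitely many classes $\alpha_b\in H^3_b(\P^1_\F,R\phi_*\sF)$, with $b$ closed. Let $F_b^h$ be the henselization of $F_b$ at the $\pi$-adic valuation. We have an exact sequence
\[
H^2(F_b(C))\to H^2(F_b^h(C))\to H^3_b(\P^1_\F,R\phi_*\sF)\to H^3(F_b(C)).
\]
The first map is surjective by Proposition~\ref{prop:Approx}, and $\alpha_b$ dies in the last group. Thus every $\alpha_b$ is zero, and so is $\alpha$.
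\end{proof}

\section{Duality for unramified cohomology}\label{sec:Dual}
In this section, we prove Theorem~\ref{thm:Dual}. We assume throughout that we are in case (A) or (B).

\subsection{Recollections on Tate twists}
We use the following known results.

\smallskip
(T1) \emph{Purity} (\cite{Fu}, \cite[Thm.~1.1.1]{Sato}). Let $x\in\sX$ have codimension $c$, and write $H^q_x=H^q_x(\sX,\Lambda(2))$. If $c=1$, then $H^3_x=\kappa(x)^\times/\ell^n$. If $c=2$, then $H^q_x=0$ for $q\le3$ and $H^4_x=\Lambda$. If $c=3$, then $H^q_x=0$ for $q\le5$. Up to sign, the boundary maps $H^2(K,\Lambda(2))\to H^3_x$ and $H^3_x\to H^4_{x'}$ are the tame symbol and the divisor map. The same holds on the henselizations of $\sX$.

\smallskip
(T2) \emph{Duality} (\cite[\S~2.1]{EW}, \cite[Thm.~10.1.1]{Sato}). There is a trace isomorphism $H^{4+s}_Y(\sX,\Lambda(3))\cong\Lambda$. For $0\le j\le3$, it makes the finite groups $H^q(\sX,\Lambda(j))$ and $H^{4+s-q}_Y(\sX,\Lambda(3-j))$ dual to each other.

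\smallskip
(T3) \emph{Surjectivity} (\cite[Thm.~0.6]{SS1}, \cite[Thm.~1.3.1]{SS2}). The cycle class map $\CH_1(\sX)\to H^4(\sX,\Lambda(2))$ is surjective.

\smallskip
(T4) \emph{Rigidity.} In case (B), let $A$ be a henselian local ring that is ind-\'etale over $\sX$ and has residue field $\kappa$ of characteristic $p$. Then there is a natural isomorphism $H^3(A,\Lambda(2))\cong H^1(\kappa,W_n\Omega^2_{\log})$. This is \cite[Thm.~5.2]{AMMN}, combined with the comparison \cite[Thm.~5.8]{BM} between Sato's twists and syntomic complexes.

\subsection{Classes unramified on the model}
Let $\sW$ be a dense open subscheme of $\sX$ or one of the schemes $\Spec A_y$. We define
\[
H^3_{\nr}(\sW)=\Ker\Big(H^3(k(\sW),\Lambda(2))\to\bigoplus_{x\in\sW^{(1)}}H^4_x\Big).
\]
For $\sW=X$, this is $H^3_{\nr}(X,\Lambda)$. By (T1), if $Z\subset\sW$ is closed of codimension at least two, then $H^4_Z(\sW,\Lambda(2))$ is the free $\Lambda$-module on the points of $Z\cap\sW^{(2)}$. For a reduced divisor $D\subset\sW$, we therefore have an exact sequence
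\begin{equation}\label{eqn:Support}
0\to\CH^1(D)/\ell^n\to H^4_D(\sW,\Lambda(2))\to\bigoplus_{x\in D^{(0)}}H^4_x,
\end{equation}
where $\CH^1(D)$ is the Chow group of cycles of codimension one on $D$.

\begin{lem}\label{lem:Local}
For $y\in Y$, the map $H^3(A_y,\Lambda(2))\to H^3_{\nr}(\Spec A_y)$ is surjective.
\end{lem}

\begin{proof}
Passing to the limit over $D$ in \eqref{eqn:Support}, we see that the cokernel injects into $\CH^2(A_y)/\ell^n$. The Chow group $\CH^2(A)$ of a regular local ring $A$ vanishes (cf.\ \cite[Lem.~2.1]{KR}). Indeed, it is the term $E_2^{2,-2}$ of Quillen's spectral sequence. The only differential into it starts from $A^\times$, which consists of permanent cycles, and its image in the associated graded group of $K_0(A)=\Z$ is zero.
\end{proof}

\begin{prop}\label{prop:Model}
We have $H^3_{\nr}(\sX)=0$.
\end{prop}

\begin{proof}
In case (A), the vanishing with $\Q_\ell/\Z_\ell$-coefficients is \cite[Thm.~2.13]{SS1}. It implies our claim, because $H^3(K,\Lambda(2))\to H^3(K,\Q_\ell/\Z_\ell(2))$ is injective by the Merkurjev--Suslin theorem.

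In case (B), let $\alpha\in H^3_{\nr}(\sX)$. By Proposition~\ref{prop:Patch}, it suffices to show that its image $\alpha_y\in H^3(K_y,\Lambda(2))$ vanishes for all $y\in Y$. By Lemma~\ref{lem:Local} and (T4), the class $\alpha_y$ comes from $H^1(\kappa(y),W_n\Omega^2_{\log})$. This group is zero if $y$ is not a generic point of $Y$, because $\kappa(y)$ then has transcendence degree at most one over $\F$.

Let $v$ be the generic point of $Y_i$, and let $\bar\alpha\in H^1(\kappa(v),W_n\Omega^2_{\log})$ give rise to $\alpha_v$. Let $x$ be a point of codimension one on $Y_i$, and let $A$ be the henselization of $A_x$ at the prime defining $Y_i$. This is a discrete valuation ring. Its residue field is the henselization $\kappa(v)_x$ of $\kappa(v)$ at $x$. The tame symbol of $A$ is surjective, so (T1) implies that $H^3(A,\Lambda(2))$ injects into the cohomology of the quotient field of $A$. Since $\alpha_x=0$, we conclude from (T4) that $\bar\alpha$ vanishes over $\kappa(v)_x$.

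Thus all residues of $\bar\alpha$ on $Y_i$ vanish. By Kato's Hasse principle for smooth projective surfaces over finite fields \cite[Thm.~0.7]{Ka}, we get $\bar\alpha=0$. Hence $\alpha_v=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Dual}}

\begin{prop}\label{prop:Coker}
The boundary maps at the generic points of $Y$ induce an isomorphism
\[
H^3_{\nr}(X,\Lambda)\cong\coker\big(\CH_1(Y)\to H^4_Y(\sX,\Lambda(2))\big).
\]
\end{prop}

\begin{proof}
Both groups inject into $\bigoplus_{v\in Y^{(0)}}H^4_v$, the first by Proposition~\ref{prop:Model} and the second by \eqref{eqn:Support}. We show that they have the same image.

Let $\alpha\in H^3_{\nr}(X,\Lambda)$. By \eqref{eqn:Support} for $\sW=X$, it lifts to $H^3(X\setminus S,\Lambda(2))$ for a finite set $S$ of closed points. Let $\ov S$ be the closure of $S$ in $\sX$. The boundary of the lift lies in $H^4_{Y\cup\ov S}(\sX,\Lambda(2))$. The group $H^4_S(X,\Lambda(2))$ is generated by the classes of the points of $S$. So this boundary is the sum of a cycle class supported on $\ov S$ and the image of some $\beta\in H^4_Y(\sX,\Lambda(2))$. Then $\alpha$ and $\beta$ have the same image in every $H^4_v$.

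Conversely, let $\beta\in H^4_Y(\sX,\Lambda(2))$. By (T3), it has the same image in $H^4(\sX,\Lambda(2))$ as a one-cycle $z$, with support $Z$ say. Then $\beta-[z]\in H^4_{Y\cup Z}(\sX,\Lambda(2))$ is the boundary of a class in $H^3(X\setminus Z,\Lambda(2))$. Since $X\cap Z$ is finite, this class defines an element of $H^3_{\nr}(X,\Lambda)$ with the same image as $\beta$.
\end{proof}

By (T2), the cokernel in Proposition~\ref{prop:Coker} is finite and dual to the group of those $\xi\in H^s(\sX,\Lambda(1))$ that are orthogonal to all curves $C\subset Y$. To prove Theorem~\ref{thm:Dual}, it remains to see that $\langle\xi,[C]\rangle$ is, up to a unit, the trace of the pull-back of $\xi$ to the normalization of $C$. In case (A), this is the usual projection formula (cf.\ \cite[\S~2]{EW}).

In case (B), choose $i$ with $C\subset Y_i$, and let $\iota\colon Y_i\to\sX$ be the inclusion. Then $[C]$ is the image of $c_1(\sO_{Y_i}(C))$ under the Gysin map $W_n\Omega^1_{Y_i,\log}[-3]\to R\iota^!\Lambda(2)$. There are two morphisms
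\[
\iota^*\Lambda(1)\otimes^{\bf L}W_n\Omega^1_{Y_i,\log}[-3]\to R\iota^!\Lambda(3).
\]
One applies the Gysin map and then multiplies on $\sX$. The other multiplies on $Y_i$ and then applies the Gysin map. The source lies in degrees $\le4$. By \cite[Thm.~1.1.1]{Sato}, the target lies in degrees $\ge4$ and has $\sH^4=W_n\Omega^2_{Y_i,\log}$. So the two morphisms may be compared on $\sH^4$ at the generic point of $Y_i$. There they agree up to sign, because the tame symbol of $\{u,u',\pi\}$ is $\pm\{\bar u,\bar u'\}$.

The trace in (T2) is normalized on closed points, so it is compatible with that of $Y_i$. Hence $\langle\xi,[C]\rangle$ is, up to sign, the trace of $\xi|_{Y_i}\cup c_1(\sO_{Y_i}(C))$. The projection formula for logarithmic de Rham--Witt cohomology \cite{Gr} now finishes the proof of Theorem~\ref{thm:Dual}. \qed

\medskip
We set $P_\ell(X)=\Hom_{\Z_\ell}(H^3_{\nr}(X,\Z_\ell),\Q_\ell)$. If $\F$ is finite, then Poincar\'e--Tate duality turns the map $H^3(X,\Z_\ell(2))\to H^3_{\nr}(X,\Z_\ell)$ into a map
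\[
\theta\colon P_\ell(X)\to H^3(X,\Q_\ell(1)).
\]

\begin{cor}\label{cor:Rational}
In cases {\rm (A)} and {\rm (B)}, $H^3_{\nr}(X,\Z_\ell)$ is free of finite rank, and
\[
P_\ell(X)\cong H^s(\sX,\Q_\ell(1))_0.
\]
If $\F$ is finite, this identifies $\theta$ with a nonzero multiple of the restriction to $X$.
\end{cor}

\begin{proof}
All groups are finite, so we can pass to the limit in Proposition~\ref{prop:Coker} and in (T2). This exhibits the torsion-free module $H^3_{\nr}(X,\Z_\ell)$ as a quotient of the finitely generated module $H^4_Y(\sX,\Z_\ell(2))$, and it gives the isomorphism.

For the last assertion, note that $\xi\cup\partial a=\pm\partial(\xi|_X\cup a)$ for $a\in H^3(X,\Q_\ell(2))$. Moreover, $\partial\colon H^6(X,\Q_\ell(3))\to H^7_Y(\sX,\Q_\ell(3))$ is an isomorphism of lines, because $H^7(\sX,\Lambda(3))$ is dual to $H^0_Y(\sX,\Lambda)=0$.
\end{proof}

\section{Cohomology of the closed fiber}\label{sec:Fiber}
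We now compute $H^s(Y,\Q_\ell(1))_0$ and prove the main results for $\ell\ne p$. The model $\sX$ is arbitrary. In \S\S~\ref{sec:Comp} and \ref{sec:Double}, the field $\F$ is finite and $\ell$ is any prime, possibly $p$.

\subsection{The irreducible components}\label{sec:Comp}
Let $S$ be a connected smooth projective surface over $\F$, and let $\ov S=S\otimes_\F\ov\F$. The space $B_\ell(S)=(V_\ell\Br(\ov S))_{G_\F}$ depends only on the function field $\kappa$ of $S$, so we also write it as $B_\ell(\kappa)$.

\begin{lem}\label{lem:Surface}
There is a natural isomorphism $H^3(S,\Q_\ell(1))_0\cong B_\ell(S)$. The dimension of this space is $\rk T_\ell\Br(S)$.
\end{lem}

\begin{proof}
By the Weil conjectures (see \cite{Mi2} for $\ell=p$), we have
\[
H^2(S,\Q_\ell(1))=H^2(\ov S,\Q_\ell(1))^{G_\F},\qquad H^3(S,\Q_\ell(1))=H^2(\ov S,\Q_\ell(1))_{G_\F}.
\]
The intersection form gives a decomposition $H^2(\ov S,\Q_\ell(1))=\NS(\ov S)_{\Q_\ell}\oplus T$, and $T\cong V_\ell\Br(\ov S)$. Restriction to curves is the pairing with $\NS(\ov S)^{G_\F}_{\Q_\ell}$. Its kernel on $H^3(S,\Q_\ell(1))$ is therefore $T_{G_\F}$. Finally, $\dim T_{G_\F}=\dim T^{G_\F}$, and this is $\rk T_\ell\Br(S)$ by the Kummer sequence.
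\end{proof}

We call a discrete valuation $v$ of $K$ \emph{divisorial} if its ring dominates $R$ and $\kappa(v)$ is a function field in two variables over $\F$. We set $B_\ell(K)=\bigoplus_vB_\ell(\kappa(v))$, the sum being over all divisorial valuations.

\begin{lem}\label{lem:val}
We have $B_\ell(K)=\bigoplus_iB_\ell(Y_i)$, so $\dim B_\ell(K)=\tau_\ell(X)$. If $K'/K$ is a finite Galois extension, then $B_\ell(K)=B_\ell(K')^{\Gal(K'/K)}$.
\end{lem}

\begin{proof}
Suppose that the center of $v$ on the regular proper scheme $\sX$ is not a divisor. Then $\kappa(v)$ is ruled, by Abhyankar's theorem \cite{Ab}, and hence $B_\ell(\kappa(v))=0$. This proves the first assertion.

For the second, $\Gal(K'/K)$ is transitive on the valuations $v'$ above $v$. The extension $\kappa(v')/\kappa(v)$ is normal, and the decomposition group maps onto its automorphism group $H$. Let $S'$ and $S$ be smooth projective models of these residue fields. Norms preserve unramified Brauer classes, so $\Br(\ov S)\to\Br(\ov S')^H$ has kernel and cokernel of finite exponent. Hence $B_\ell(\kappa(v))=B_\ell(\kappa(v'))^H$.
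\end{proof}

\subsection{The double curves}\label{sec:Double}
Let $Y^{[a]}$ be the disjoint union of the $(a+1)$-fold intersections of the $Y_i$. We set $N(Y)=H^2(Y,\G_m)\otimes\Q$.

\begin{lem}\label{lem:Sequence}
We have $N(Y)=\coker(\Pic(Y^{[0]})_\Q\to\Pic(Y^{[1]})_\Q)$. There is an exact sequence
\begin{equation}\label{eqn:Fiber}
0\to N(Y)\otimes_\Q\Q_\ell\to H^3(Y,\Q_\ell(1))_0\to B_\ell(K)\to0,
\end{equation}
which is compatible with pull-back along dominant morphisms of models.
\end{lem}

\begin{proof}
The sheaf $\G_{m,Y}$ is resolved by $\G_{m,Y^{[0]}}\to\G_{m,Y^{[1]}}\to\G_{m,Y^{[2]}}$. The groups $H^q(Y^{[a]},\G_m)$ are torsion for $q\neq1$. This gives the first assertion. Since $H^*(Y^{[2]},\Q_\ell(1))=0$, the same resolution gives an exact sequence, with coefficients in $\Q_\ell(1)$,
\[
H^2(Y^{[0]})\to H^2(Y^{[1]})\to H^3(Y)\to H^3(Y^{[0]})\to H^3(Y^{[1]}).
\]
Here $H^2(Y^{[1]})=\Pic(Y^{[1]})\otimes\Q_\ell$. The first map has the same image as its restriction to $\Pic(Y^{[0]})\otimes\Q_\ell$, because the intersection form on each $\NS(Y_i)_\Q$ is nondegenerate. The last map kills $H^3(Y^{[0]})_0$, and the inverse image of $H^3(Y^{[0]})_0$ in $H^3(Y)$ is $H^3(Y)_0$. Lemmas~\ref{lem:Surface} and \ref{lem:val} now give \eqref{eqn:Fiber}.

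The first map in \eqref{eqn:Fiber} comes from the definition of $\Lambda(1)$. The $v$-component of the second is the pull-back to a smooth projective model of $\kappa(v)$ that maps to $Y$. Both descriptions are functorial.
\end{proof}

\begin{lem}\label{lem:Hodge}
We have $\dim_\Q N(Y)=r(X)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the dual complex of $Y$. Its edges $e$ correspond to the components $C_e$ of $Y^{[1]}$, and its triangles to the points $P$ of $Y^{[2]}$. Let $m_i$ be the multiplicity of $Y_i$ in the closed fiber. For a $1$-cochain $b\in C^1(\Gamma,\Q)$, we put
\[
D_i(b)=\sum_{e\colon i\to j}m_jb_eC_e\in\NS(Y_i)_\Q,
\]
where the sum is over the oriented edges starting at $i$. By Lemma~\ref{lem:Sequence}, the rescaling $b_e\mapsto m_im_jb_e$ identifies the space $\{b\mid D_i(b)=0\text{ for all }i\}$ with the dual of $N(Y)$.

We take all degrees over $\F$. The divisor $\sum m_iY_i$ is principal. For a double curve $C\subset Y_i\cap Y_j$, this gives
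\[
m_j(C^2)_{Y_i}+m_i(C^2)_{Y_j}=-\sum_{P\in C\cap Y^{[2]}}m_l\deg P,
\]
where $Y_l$ is the third component through $P$. Write $b_{ij},b_{jl},b_{li}$ for the values of $b$ on the sides of the triangle $P$. In $\sum_im_iD_i(b)^2$, the self-intersections then contribute $-m_im_jm_l\deg P\cdot(b_{ij}^2+b_{jl}^2+b_{li}^2)$ for each $P$. The cross terms contribute $-2m_im_jm_l\deg P\cdot(b_{ij}b_{jl}+b_{jl}b_{li}+b_{li}b_{ij})$. Therefore
\begin{equation}\label{eqn:Square}
\sum_im_iD_i(b)^2=-\sum_Pm_im_jm_l\deg P\cdot(\delta b)_P^2.
\end{equation}

Let $H$ be an ample divisor on $\sX$. If all $D_i(b)$ vanish, then $\delta b=0$ by \eqref{eqn:Square}, and $D_i(b)\cdot H=0$ for all $i$. Conversely, assume these two conditions. By the Hodge index theorem, $D_i(b)^2\le0$, with equality only if $D_i(b)=0$. So \eqref{eqn:Square} forces all $D_i(b)$ to vanish.

The conditions $D_i(b)\cdot H=0$ say that $b$ is orthogonal to the coboundaries for the positive definite form $\sum_em_im_j(C_e\cdot H)b_e^2$. We conclude that $\dim N(Y)=\dim H^1(\Gamma,\Q)$.

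It remains to recall why this number is $r(X)$. Fix a prime $\ell'\neq p$. The Mayer--Vietoris spectral sequence and the Weil conjectures give
\[
\dim H^1(Y,\Q_{\ell'})=1+\dim H^1(\Gamma,\Q).
\]
By purity, $H^2_Y(\sX,\Q_{\ell'})=\bigoplus_iH^0(Y_i,\Q_{\ell'}(-1))=0$, so that $H^1(Y,\Q_{\ell'})=H^1(X,\Q_{\ell'})$. The latter has dimension $1+\dim H^1(\ov X,\Q_{\ell'})^{G_k}$. A polarization gives $H^1(\ov X,\Q_{\ell'})\cong V_{\ell'}\Alb_X(-1)$. The inertia invariants of $V_{\ell'}\Alb_X$ form the rational Tate module of the closed fiber of the N\'eron model. By weights, only the split torus contributes to the Frobenius invariants of its twist by $-1$. Hence $\dim H^1(\ov X,\Q_{\ell'})^{G_k}=r(X)$.
\end{proof}

\subsection{The case $\ell\ne p$}
We now allow $\F$ to be finite or separably closed. Let $\chi$ be a generator of $H^{s-2}(R,\Q_\ell)\cong\Q_\ell$. Let $W_\ell\subset H^s(\sX,\Q_\ell(1))$ be the span of the classes $c_1(\sO(Y_i))\cup\chi$.

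\begin{lem}\label{lem:Vertical}
In cases {\rm (A)} and {\rm (B)}, we have $W_\ell\cap H^s(\sX,\Q_\ell(1))_0=0$. In case {\rm (A)}, $W_\ell$ is the kernel of $H^s(\sX,\Q_\ell(1))\to H^s(X,\Q_\ell(1))$.
\end{lem}

\begin{proof}
If $\sum a_ic_1(\sO(Y_i))\cup\chi$ vanishes on all curves, then $\sum_ia_i(Y_i\cdot Y_j\cdot H)=0$ for all $j$, where $H$ is ample. By Zariski's lemma, $(a_i)$ is proportional to the vector of multiplicities. So the class is zero.

In case (A), purity shows that $H^s_Y(\sX,\Q_\ell(1))$ is generated by the spaces $H^{s-2}(Y_i,\Q_\ell)=\Q_\ell\chi$. For finite $\F$, we use here that $H^0(Y^{[1]},\Q_\ell(-1))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main} for $\ell\neq p$]
By Corollary~\ref{cor:Rational} and proper base change, the rank is $\dim H^3(Y,\Q_\ell(1))_0$. This is $r(X)+\tau_\ell(X)$ by Lemmas~\ref{lem:val}, \ref{lem:Sequence} and \ref{lem:Hodge}.
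\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Strict}]
The rank is $\dim H^2(Y,\Q_\ell(1))_0$, by Corollary~\ref{cor:Rational}. The space $H^2(Y_i,\Q_\ell(1))_0$ is the orthogonal complement of $\NS(Y_i)$, so it has dimension $\rk T_\ell\Br(Y_i)$. Its elements vanish on $Y^{[1]}$, and $H^1(Y^{[2]},\Q_\ell)=0$. So they survive in the Mayer--Vietoris spectral sequence. Hence $H^2(Y,\Q_\ell(1))_0$ surjects onto $\bigoplus_iH^2(Y_i,\Q_\ell(1))_0$. The kernel is that of $H^2(Y,\Q_\ell(1))\to\bigoplus_iH^2(Y_i,\Q_\ell(1))$, which proves the formula.

For the bound, let $\xi\in H^2(\sX,\Q_\ell(1))_0$. By proper base change, $\xi$ vanishes on the closure of every curve of $X$. Its image in $H^2(\ov X,\Q_\ell(1))$ is therefore an invariant element of $\NS(\ov X)^\perp\cong V_\ell\Br(\ov X)$.

Suppose that this image is zero. Then $\xi|_X$ lies in $H^1(k,H^1(\ov X,\Q_\ell(1)))$. For a smooth ample curve $D\subset X$, the Galois module $H^1(\ov X,\Q_\ell)$ is a direct summand of $H^1(\ov D,\Q_\ell)$. As $\xi|_D=0$, we get $\xi|_X=0$. Hence $\xi=0$ by Lemma~\ref{lem:Vertical}.
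\end{proof}

\section{The $p$-adic rank}\label{sec:p}
In this section, $k$ is a finite extension of $\Q_p$, and we prove Theorem~\ref{thm:Main} for $\ell=p$. The space $H^2(k,H^1(\ov X,\Q_p(1)))$ is dual to $(V_p\Alb_X)^{G_k}=0$. The Hochschild--Serre spectral sequence therefore lets us view
\[
E(X)=H^1_e(k,H^2(\ov X,\Q_p(1)))
\]
as a subspace of $H^3(X,\Q_p(1))$.

\subsection{Semistable models}
We assume in this subsection that $\sX$ is semistable, and that $\Lambda=\Z/p^n$. Let $\iota\colon Y\to\sX$ and $j\colon X\to\sX$ be the inclusions. We call a system of sheaves indexed by $n$ \emph{bounded} if it is killed by a power of $p$ that does not depend on $n$.

Let $\mathcal U$ be the kernel of $\iota^*\G_{m,\sX}\to\G_{m,Y}$. Its subsheaf $\mathcal U'=1+p^2\iota^*\sO_\sX$ is torsion-free, and $\mathcal U/\mathcal U'$ is killed by a power of $p$. By Hensel's lemma, the map $a\mapsto\exp(p^2a)$ gives an isomorphism $\sO_\sX/p^n\cong\mathcal U'/p^n$. Since $H^3(X,\sO_X)=0$, proper base change yields an exact sequence
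\begin{equation}\label{eqn:Exp}
H^2(X,\sO_X)\xrightarrow{\epsilon}H^3(\sX,\Q_p(1))\to H^3(Y,\Q_p(1))\to0.
\end{equation}

Let $\sS_n$ be the log-syntomic complex of weight one on $Y$. It is the fiber of the map $p-\varphi\colon\mathcal J_n\to\sO^{\rm cr}_n$, where $\sO^{\rm cr}_n$ computes absolute log-crystalline cohomology and $\mathcal J_n$ is the fiber of $\sO^{\rm cr}_n\to\sO_\sX/p^n$. In particular, there is a map $\partial\colon\sO_\sX/p^n[-1]\to\sS_n$. We put $H^q_\syn=\Q\otimes\varprojlim_nH^q(Y,\sS_n)$. We use the following results.

\smallskip
(S1) The sheaves $\sH^q(\sS_n)$ are bounded for $q\geq2$ \cite[Prop.~2.1]{EN}. For $q\le1$, the period map $\sH^q(\sS_n)\to\iota^*R^qj_*\mu_{p^n}$ has bounded kernel and cokernel \cite[Thm.~1.1]{CN}. Up to a fixed power of $p$, it sends the syntomic class of a section of $\iota^*j_*\G_m$ to its Kummer class \cite[Prop.~3.2.4]{Ts}.

\smallskip
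(S2) There is a spectral sequence $H^a_\st(k,H^b(\ov X,\Q_p(1)))\Rightarrow H^{a+b}_\syn$. It maps to the Hochschild--Serre spectral sequence, compatibly with the period map $\rho\colon H^*_\syn\to H^*(X,\Q_p(1))$ \cite[Thm.~A]{NN}. The composite $\rho\circ\partial$ on $H^2(X,\sO_X)$ is the Bloch--Kato exponential \cite[Prop.~1.1]{NN}. The period maps of (S1) and (S2) agree up to normalization \cite[\S~4.3]{Ni}.

\smallskip
Here $H^a_\st(k,M)$ vanishes for $a>2$, and it injects into $H^a(k,M)$ for $a\le1$. The space $H^2_\st(k,M)$ is the quotient of $D_\st(M)$ by the images of the monodromy operator and of $1-p\varphi$. It is therefore dual to $D_\cris(M^*(1))^{\varphi=1}$.

\begin{prop}\label{prop:Syn}
The kernel of $H^3(\sX,\Q_p(1))\to H^3(X,\Q_p(1))$ is $W_p$. The image of $\epsilon$ maps onto $E(X)$.
\end{prop}

\begin{proof}
For $M=H^1(\ov X,\Q_p(1))$, we have $M^*(1)=V_p\Alb_X$. For the Tate module of an abelian variety, $D_\cris^{\varphi=1}=0$ (cf.\ \cite[Ex.~3.11]{BK}). So $H^2_\st(k,M)=0$. Comparing the two spectral sequences in (S2), we find that $\rho$ is injective on $H^3_\syn$.

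By (S1), $H^3_\syn=\Q\otimes\varprojlim_nH^3(\sX,\tau_{\le1}Rj_*\mu_{p^n})$. There is a distinguished triangle
\[
\Lambda(1)\to\tau_{\le1}Rj_*\mu_{p^n}\to\textstyle\bigoplus_i\Lambda_{Y_i}[-1].
\]
It shows that the kernel of $H^3(\sX,\Q_p(1))\to H^3_\syn$ is the image of $\bigoplus_iH^1(Y_i,\Q_p)$. Since $H^1(Y_i,\Q_p)=\Q_p\chi$, this image is $W_p$. This proves the first assertion.

For the second, it suffices by (S2) to show that $\epsilon$ and $\partial$ agree in $H^3_\syn$ up to a nonzero scalar. Locally, embed $\sX$ in a log-smooth scheme over the Witt vectors with a Frobenius lift. Let $\sO_D$ be the divided power envelope modulo $p^n$, and let $J_D$ be its ideal. Then $\sS_n$ begins with $J_D\to(\sO_D\otimes\Omega^1)\oplus\sO_D$. The syntomic class of a unit with lift $u$ is $(d\log u,\log(u^p/\varphi(u)))$; see \cite[\S~2.1]{EN}. For $u=\exp(p^2a)$, this is
\[
p^2\big(da,(p-\varphi)a\big)=\pm p^2\partial(a).
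\]
By (S1), the two morphisms $\sO_\sX/p^n[-1]\to\tau_{\le1}\iota^*Rj_*\mu_{p^n}$ that define $\epsilon$ and $\partial$ thus agree on $\sH^1$, up to sign and fixed powers of $p$. The sheaf $\sH^0$ of the target is bounded, since the strict henselizations of $\sX$ contain only boundedly many $p$-power roots of unity. So the morphisms themselves agree after multiplication by fixed powers of $p$ and a sign.
\end{proof}

\begin{cor}\label{cor:Semistable}
For semistable $\sX$, the map $\theta$ is injective. It identifies $P_p(X)$ with $H^3(\sX,\Q_p(1))_0$, viewed as a subspace of $H^3(X,\Q_p(1))$. There is an exact sequence
\begin{equation}\label{eqn:Semistable}
0\to E(X)\to P_p(X)\to H^3(Y,\Q_p(1))_0\to0.
\end{equation}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:Syn} and Lemma~\ref{lem:Vertical}, $H^3(\sX,\Q_p(1))_0$ injects into $H^3(X,\Q_p(1))$. The first two assertions now follow from Corollary~\ref{cor:Rational}. By \eqref{eqn:Exp}, the space $H^3(\sX,\Q_p(1))_0$ is an extension of $H^3(Y,\Q_p(1))_0$ by the image of $\epsilon$. This image is $E(X)$ by Proposition~\ref{prop:Syn}.
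\end{proof}

Together with \S~\ref{sec:Fiber}, this proves Theorem~\ref{thm:Main} when $X$ has a semistable model.

\subsection{Proof of Theorem~\ref{thm:Main} for $\ell=p$}
Let $X$ be arbitrary. Fix an algebraic closure $\ov K$ of $K$, and let $G=\Gal(\ov K/K)$. Let $\mathcal I$ be the set of semistable models $\sX'$, over rings of integers of finite extensions of $k$, whose function field is a finite subextension $K'$ of $\ov K/K$. We order $\mathcal I$ by domination. By de Jong's theorem \cite[Thm.~6.5]{dJ}, the set $\mathcal I$ is directed and the fields $K'$ exhaust $\ov K$. The group $G$ acts on $\mathcal I$.

For any $\sX'\in\mathcal I$ with generic fiber $X'$, the restriction $H^3_{\nr}(X,\Z_p)\to H^3_{\nr}(X',\Z_p)$ has kernel killed by $[K':K]$. So it is injective, and $H^3_{\nr}(X,\Z_p)$ is free of finite rank by Corollary~\ref{cor:Rational}.

Let $\Phi$ be a contravariant functor from these models, with their dominant morphisms, to $\Q$-vector spaces. We put
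\[
\Phi^\sharp=\Big({\varinjlim}_{\sX'\in\mathcal I}\,\Phi(\sX')\Big)^G.
\]
The action of $G$ on the colimit is discrete, so $\Phi\mapsto\Phi^\sharp$ is exact. If $\Phi$ depends only on the function field and satisfies descent for finite Galois extensions, then $\Phi^\sharp=\Phi(K)$. This applies to the following functors, for every prime $\ell$.
\begin{enumerate}
\item $P_\ell$, made contravariant by the duals of the corestriction maps. Indeed, unramified cohomology is a birational invariant, and it satisfies Galois descent after tensoring with $\Q$.
\item $B_\ell$, by Lemma~\ref{lem:val}.
\item $E$. The exponential of a representation with finite image is zero, so the N\'eron--Severi group does not contribute. Hence $E(X')=H^1_e(k,V_p\Br(X'\otimes_k\ov k))$, and geometric Brauer groups satisfy Galois descent up to finite exponent.
\end{enumerate}

By the projection formula, $\theta$ commutes with pull-back. Thus $P_\ell(X')$ and $H^3(\sX',\Q_\ell(1))_0$ coincide as subfunctors of $H^3(X',\Q_\ell(1))$. This follows from Corollary~\ref{cor:Rational} and Lemma~\ref{lem:Vertical} for $\ell\ne p$, and from Corollary~\ref{cor:Semistable} for $\ell=p$. So \eqref{eqn:Fiber} and \eqref{eqn:Semistable} are exact sequences of functors.

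We apply $\sharp$ to them, writing $N$ for the functor $\sX'\mapsto N(Y')$. For $\ell\neq p$, we get
\[
\dim P_\ell(X)=\dim_\Q N^\sharp+\tau_\ell(X).
\]
The case of Theorem~\ref{thm:Main} already proved shows that $\dim_\Q N^\sharp=r(X)$. For $\ell=p$, we then get
\[
\dim P_p(X)=e_p(X)+\dim_\Q N^\sharp+\tau_p(X)=e_p(X)+r(X)+\tau_p(X).
\]
This completes the proof of Theorem~\ref{thm:Main}. \qed

\section{Applications}\label{sec:Rest}

\subsection{Proofs of Corollaries~\ref{cor:Vanish} and \ref{cor:Tate}}
Corollary~\ref{cor:Vanish} follows from Theorem~\ref{thm:Main} and \eqref{eqn:ep}, since $\dim_{\Q_p}D_\cris(V)^{\varphi=1}\le b_2(X)$.

A smooth surface in $\P^3_k$ has trivial Albanese variety. So Theorem~\ref{thm:Main} gives one implication of Corollary~\ref{cor:Tate}. Conversely, let $S$ be a connected smooth projective surface over $\F$. It is birational to an integral hypersurface $S_0\subset\P^3_\F$. The lifts to $R$ of an equation of $S_0$ are Zariski dense among the forms of that degree, so one of them defines a smooth surface $X\subset\P^3_k$. The generic point of $S_0$ gives a divisorial valuation of $k(X)$ with residue field $\F(S)$. By Lemma~\ref{lem:val} and Theorem~\ref{thm:Main},
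\[
\rk T_\ell\Br(S)\le\tau_\ell(X)=\rk H^3_{\nr}(X,\Z_\ell).
\]
If the right side vanishes, then $S$ satisfies the Tate conjecture. \qed

\subsection{Proof of Theorem~\ref{thm:BM}}
Let $k$, $\ell$ and $D$ be as in the theorem.

\begin{lem}\label{lem:Restrict}
The restriction $H^3_{\nr}(X,\Z_\ell)\to H^3_{\nr}(D,\Z_\ell)$ is injective.
\end{lem}

\begin{proof}
For $Z\in\{X,D\}$, put $M(Z)=H^2(k,H^1(\ov Z,\Q_\ell(2)))$. By Tate duality and the end of the proof of Lemma~\ref{lem:Hodge}, this space has dimension $r(Z)$. The space $H^3(D,\Q_\ell(2))$ is an extension of $H^1(k,\Q_\ell(1))=\Q_\ell$ by $M(D)$.

By Saito's class field theory for curves \cite{Sa}, the quotient $H^3_{\nr}(D,\Z_\ell)\otimes\Q$ of $H^3(D,\Q_\ell(2))$ by the span of $SK_1(D)$ has dimension $r(D)$. So this span is a line. It maps onto $H^1(k,\Q_\ell(1))$ by the norm, and hence it meets $M(D)$ trivially. Thus $M(D)$ injects into $H^3_{\nr}(D,\Z_\ell)\otimes\Q$.

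Since $H^1(\ov X,\Q_\ell)$ is a direct summand of $H^1(\ov D,\Q_\ell)$, the map $M(X)\to M(D)$ is injective. The map in the lemma therefore has rank at least $r(X)$. Its source is free of rank $r(X)$ by Theorem~\ref{thm:Main}.
\end{proof}

For $Z\in\{U,X,D\}$, let $Q_n(Z)$ be the cone of the map from motivic to \'etale cohomology with compact support and coefficients in $\Z/\ell^n(2)$. For $Z\in\{X,D\}$, the Beilinson--Lichtenbaum theorem gives $H^2(Q_n(Z))=0$ and $H^3(Q_n(Z))=H^3_{\nr}(Z,\Z/\ell^n)$. By localization,
\[
H^3(Q_n(U))=\Ker\big(H^3_{\nr}(X,\Z/\ell^n)\to H^3_{\nr}(D,\Z/\ell^n)\big).
\]
The group $C_0(U)/\ell^n$ is the motivic cohomology $H^4_c(U,\Z/\ell^n(2))$ by \cite[Props.~5.5, 6.2]{KR}. So $H^3(Q_n(U))$ surjects onto the kernel of the cycle class map on $C_0(U)/\ell^n$. These groups are finite by Theorem~\ref{thm:Dual}, and we can pass to the limit. Lemma~\ref{lem:Restrict} then proves part (1).

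For part (2), let $\Phi_Z\colon\Br(Z)\{\ell\}\to\Hom(C_0(Z),\Q/\Z)\{\ell\}$ be given by the Brauer--Manin pairing, where $Z\in\{U,X\}$ and $C_0(X)=\CH_0(X)$. By Poincar\'e--Tate duality, $\Phi_Z$ is surjective if and only if the $\ell$-adic cycle class map of $Z$ is injective. So $\Phi_U$ is surjective by part (1), while $\Phi_X$ is not.

Choose a character $\psi$ of $\CH_0(X)$, of $\ell$-power order, outside the image of $\Phi_X$. Choose $a\in\Br(U)\{\ell\}$ such that $\Phi_U(a)$ is the pull-back of $\psi$. The residue $\partial a\in H^1(D,\Q_\ell/\Z_\ell)$ is killed by the Gysin map. By \cite[Lem.~8.7]{KR}, its image under the dual reciprocity map is the composite of $\Phi_U(a)$ with the boundary map $H^3(D,\Z[\frac1p](2))\to H^4_c(U,\Z[\frac1p](2))$ in motivic cohomology. This composite is zero, because $\Phi_U(a)$ comes from $X$. Hence $\partial a\in H^1(D)^\perp$.

Suppose that $\partial a=\partial a'$ for some $a'\in\Br(U)^\perp\{\ell\}$. Then $a-a'\in\Br(X)$, and $\Phi_X(a-a')$ and $\psi$ have the same pull-back to $C_0(U)$. Since $C_0(U)\to\CH_0(X)$ is surjective, we get $\Phi_X(a-a')=\psi$. This contradiction proves part (2).

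Finally, Parimala--Suresh \cite[Ex.~8.2, Prop.~7.5]{PS} constructed a surface $X$ over $\Q_3$ with $p_g=0$ for which $\CH_0(X)^{(2)}\to H^4(X,\Z_2(2))$ is not injective. As $p_g=0$, the components of the closed fiber of a model satisfy the Tate conjecture (see \cite[\S\S~1, 3]{EW}). Part (2) thus applies to every smooth ample curve on this surface. \qed

\end{document}
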